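# Bunches without Interpolants: Craig Interpolation and Beth Definability Fail for Bunched Implications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of bunched implications (BI) is the free combination of intuitionistic logic and multiplicative linear logic. Both components have Craig interpolation. We show that BI does not, already for formulas built from its two implications.

The counterexamples can be read in terms of the account of contraction in the session calculus πBI: copies of a resource share their provenance, and provenance can be modelled by sets of tags. Six tags suffice to refute Craig and deductive interpolation for every logic between BI and the logic of heaps, read either classically or intuitionistically. This includes affine BI. We also prove a dichotomy: a fragment of BI contains a provable sequent without an interpolant exactly when it has the magic wand together with implication or disjunction. Finally, Beth definability fails, and no finite set of first-order connectives restores interpolation for BI.

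## 1 Introduction

In this paper we settle the interpolation problem for the logic of bunched implications of O'Hearn and Pym [19]. The answer is negative, and we determine exactly which connectives are responsible.

**Interpolation.** An *interpolant* for a provable sequent A ⊢ B is a formula I such that A ⊢ I and I ⊢ B are provable and every variable of I occurs in both A and B. If propositions are types, I is an interface that hides the private types of each side from the other. Intuitionistic logic has interpolants [23], and so do linear logic and the basic contraction-free logics [20, 22]. The usual proof, by Maehara's method, is an induction on cut-free derivations.

**The logic of bunched implications.** BI has an intuitionistic conjunction and implication (∧, →) and a linear pair (∗, −∗). It is the basis of the assertion language of separation logic [13] and of the type system of the αλ-calculus [18]. It has a cut-free sequent calculus, but contraction there copies whole subtrees of the context, which obstructs Maehara's method. BI was recently shown to be undecidable [9]. To our knowledge, interpolation had not been settled for BI, for its affine variant, or for its implicational fragment.

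**Spawn and provenance.** Frumin, D'Osualdo, van den Heuvel and Pérez [7] interpret contraction in BI by a *spawn* prefix, which duplicates a process together with the processes it depends on. The copies are used independently but have the same *provenance*. Their semantics tracks provenance with sets of tags.

Our counterexamples can be described in these terms. A proof can spawn a resource and give one copy to each side of a sequent. An interpolant must then say that two resources have the same provenance, and BI formulas cannot always say this.

We illustrate with a sequent of affine BI, in which p and q are private:

(p −∗ e) ∧ ((p −∗ g) → h) ⊢ (e → q) → ((q −∗ g) −∗ h).  (1)

Let z satisfy the antecedent and e → q, and let y satisfy q −∗ g. For any a satisfying p, spawn two copies of the composite za. One yields e, by a hypothesis from the left. The other yields e → q, by a hypothesis from the right. So za satisfies q, hence zy satisfies p −∗ g, and hence h.

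There are two natural candidates for an interpolant. The formula (e −∗ g) −∗ h follows from the antecedent, and (e −∗ g) → h implies the succedent. Neither says that the resource satisfying e extends *z itself*. On sets of tags, this information lets (1) distinguish one way of extending z from two. We construct models in which no formula over e, g, h can do so.

**Contributions.** Our **first contribution** is a pair of provable sequents without interpolants, one using only → and −∗, the other only ∨ and −∗. They have no interpolants even over concrete heaps, and even in the weaker deductive sense (Theorem 3.1).

Our **second contribution** is that these two pairs of connectives are the only obstructions. Every fragment containing neither pair has interpolants (Theorem 4.1).

Our **third contribution** concerns definability. Beth's property fails for BI, affine BI and the logics of heaps (Theorem 5.1). Moreover, adding finitely many first-order connectives to BI cannot supply the missing interpolants (Theorem 5.3).

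**Outline.** Section 2 presents BI and the models we use. Section 3 gives the counterexamples, Section 4 classifies the fragments, and Section 5 treats definability. Section 6 discusses related work and Section 7 concludes. The appendices contain the proofs deferred from Sections 4 and 5.

## 2 BI and Its Provenance Models

**Notation.** Both implications associate to the right and bind more weakly than the other connectives. We write X ⊔ Y for the union of disjoint sets, and var(A) for the set of variables of A.

### 2.1 Formulas and Logics

Formulas are built from variables and the constants ⊤, ⊥, 1 using ∧, ∨, →, ∗, −∗. A *BI-algebra* is a Heyting algebra with a commutative monoid (∗, 1) and an operation −∗ such that x ∗ y ≤ z iff x ≤ y −∗ z. In particular, ∗ distributes over joins and x ∗ ⊥ = ⊥. The algebra is *affine* if 1 = ⊤. A sequent A ⊢ B is provable in BI iff A ≤ B holds under every valuation in every BI-algebra [21, 14].

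By a *logic* we mean a class 𝒦 of BI-algebras.

**Definition 2.1 (Interpolants).** Let var(I) ⊆ var(A) ∩ var(B).

- I is an *interpolant* for A ⊢ B in 𝒦 if A ≤ I ≤ B under every valuation in 𝒦.
- I is a *deductive interpolant* if, under every valuation in 𝒦, A = ⊤ implies I = ⊤, and I = ⊤ implies B = ⊤.

Every interpolant is a deductive interpolant. When 𝒦 is not mentioned, it is the class of all BI-algebras.

### 2.2 Resource Semantics

A partial commutative monoid M gives two standard BI-algebras [13, 14].

The *Boolean reading* 𝒫(M) consists of all subsets of M, with the Boolean operations. The constant 1 is the singleton of the unit, and

U ∗ V = {xy : x ∈ U, y ∈ V, xy defined},

U −∗ V = {x : xy ∈ V whenever y ∈ U and xy is defined}.

The *affine reading* 𝒰(M) consists of the *upsets*: the sets U such that xy ∈ U whenever x ∈ U and xy is defined. Here 1 = ⊤, and U → V is ⊤ −∗ ((M∖U) ∪ V). The other operations are those of 𝒫(M). We write ↑U for the upset generated by U.

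In both readings, x ∈ ⊤ −∗ (U → V) iff every extension xy that lies in U also lies in V.

**Definition 2.2 (Tagged monoid).** Let T be a finite set of *tags*, Val a nonempty set, and N a partial commutative monoid. The *tagged monoid* (T ⇀ Val) × N consists of the pairs (u, n) of a partial map and an element of N. Composition is componentwise, and partial maps compose by union when their domains are disjoint. The *provenance* of (u, n) is π(u, n) = dom(u).

A logic *admits k tags* if it contains 𝒫(M) or 𝒰(M) for some tagged monoid M with |T| = k.

The simplest tagged monoid is ℘(T) under ⊔. Its Boolean reading is a truth-valued analogue of the tag semantics of [7]. Finite heaps over an infinite set of locations form a tagged monoid for every finite set T of locations, with N the heaps outside T. So BI, affine BI, Boolean BI, and both logics of heaps admit any number of tags.

**Lemma 2.3 (Transfer).** Let M be a tagged monoid, and let ρ be either π : M → ℘(T) or the projection M → N. Then ρ⁻¹ is injective and sends upsets to upsets. In both readings it commutes with every connective and constant, except possibly 1.

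*Proof.* The map ρ is surjective and has three properties:

1. If xy is defined, then ρ(xy) = ρ(x)ρ(y).
2. If ρ(x) = y′z′, then x = yz for some y, z with ρ(y) = y′ and ρ(z) = z′.
3. If ρ(x)y′ is defined, then xy is defined for some y with ρ(y) = y′.

Property 1 handles upsets. Properties 1 and 2 handle ∗, and properties 1 and 3 handle −∗. Inverse images preserve the Boolean operations, and the affine → is defined from these and −∗. ∎

### 2.3 Balanced Families

We now describe structures on tags about which formulas can say very little.

**Definition 2.4 (Balanced family).** Let |T| = 2k with k ≥ 2. Let E be a family of k-subsets of T, called *edges*; the other k-subsets are *non-edges*. The family is *balanced* if:

- **(B1)** of any two complementary k-sets, exactly one is an edge;
- **(B2)** every (k−1)-set is contained in an edge and in a non-edge.

The *E-class* of X ⊆ T is its size if |X| ≠ k. Otherwise it is "edge" or "non-edge".

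By (B2), every set of size less than k is contained in k-sets of both classes. Taking complements and using (B1), every set of size greater than k contains k-sets of both classes.

Fix balanced families E and E′ on T. Write X ∼ X′ if the E-class of X equals the E′-class of X′.

**Lemma 2.5.** Suppose X ∼ X′.

(a) If X = Y ⊔ Z, then X′ = Y′ ⊔ Z′ for some Y′, Z′ with Y ∼ Y′ and Z ∼ Z′.

(b) If Y is disjoint from X, then some Y′ disjoint from X′ satisfies Y ∼ Y′ and X ⊔ Y ∼ X′ ⊔ Y′.

*Proof.* (a) We may assume that Y and Z are nonempty. If neither has size k, any split of X′ with the same sizes works. Otherwise, say |Y| = k. Then |X′| > k, so we can choose Y′ ⊆ X′ with Y ∼ Y′. Put Z′ = X′∖Y′. If also |Z| = k, then X = X′ = T, and (B1) gives Z ∼ Z′.

(b) We may assume that Y is nonempty. There are four cases.

- If |Y| = |X| = k, take Y′ = T∖X′ and use (B1).
- If |Y| = k > |X|, choose Y′ ⊆ T∖X′ with Y ∼ Y′. Either X is empty, or both unions have the same size greater than k.
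- If |Y| ≠ k and |X ⊔ Y| = k, then |X′| < k. Extend X′ to a k-set of the required class, and let Y′ be the added part.
- Otherwise, any Y′ ⊆ T∖X′ with |Y′| = |Y| works. ∎

Let M be a tagged monoid over T, and let v, v′ be valuations in the same reading of M. They are *matched* on a variable a if, for some set Q of classes,

v(a) = {x : the E-class of π(x) is in Q} and v′(a) = {x : the E′-class of π(x) is in Q}.

**Lemma 2.6 (Invariance).** Suppose v and v′ are matched on every variable of I. If dom(u) ∼ dom(u′), then (u, n) ∈ v(I) iff (u′, n) ∈ v′(I). In particular, v(I) = ⊤ iff v′(I) = ⊤.

*Proof.* The affine operations are definable in the Boolean reading, so it suffices to treat the latter. We use induction on I. Variables and Boolean connectives are immediate. For 1, note that only ∅ has class 0.

For ∗, match a splitting of u with a splitting of u′ by Lemma 2.5(a), and keep the splitting of n. For −∗, match an extension of u with an extension of u′ by Lemma 2.5(b), and keep the extension of n. The roles of E and E′ are symmetric, which gives both directions.

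The last claim holds because every class occurs for both families. ∎

### 2.4 Two Examples

Let T = ℤ₅ ∪ {∞}, so that k = 3.

**Example 2.7.** Let E₁ consist of the triples {∞, i, i+1} and {i, i+1, i+3} for i ∈ ℤ₅. This is the six-vertex triangulation of the projective plane. The complements of these triples are {i+2, i+3, i+4} and {∞, i+2, i+4}, which are exactly the other ten triples. So (B1) holds.

*Every pair lies in exactly two edges:*

- {∞, i} is completed by i−1 and i+1;
- {i, i+1} is completed by ∞ and i+3;
- {i, i+2} is completed by i−1 and i+3.

A pair has four extensions to a triple, so (B2) holds. By (B1), *every 4-set contains exactly two edges*.

**Example 2.8.** Let E₂ consist of the triples that meet {0,1,2} in an odd number of tags. Complementation changes this parity, so (B1) holds. Every pair can be extended both by a tag inside {0,1,2} and by a tag outside it, so (B2) holds.

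*The triple {0,1,2} is the only edge containing {0,1}. It is also the only edge contained in {0,1,2,3}.*

## 3 Failure of Interpolation

**Theorem 3.1.** There are BI-provable sequents α ⊢ β and γ ⊢ δ such that:

1. α and β use only variables, → and −∗;
2. γ and δ use only variables, ∨ and −∗;
3. neither sequent has a deductive interpolant in any logic that admits six tags.

The interpolant is allowed to use all connectives and constants of BI.

We first outline the argument. Each antecedent uses private variables to assert that there are always two edges, as in E₁. Each succedent can be refuted wherever there is only one, as happens in E₂. An interpolant would therefore distinguish E₁ from E₂, contradicting Lemma 2.6.

We work in either reading of ℘(T), with T as in Section 2.4. Write [≥n] for {X : |X| ≥ n}. For i = 1, 2, the valuation vᵢ interprets the shared variables as follows:

| e | g | h | s | j | f |
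|---|---|---|---|---|---|
| Eᵢ ∪ [≥4] | [≥5] | [≥4] | [≥1] | ⊤ | ⊥ |

One further shared variable r denotes [≥3] in the affine reading, and {X : |X| ≠ 2} in the Boolean reading. Thus v₁ and v₂ are matched on all shared variables. The private variables receive their values in the lemmas below.

### 3.1 The Two Implications

Here ⊤ abbreviates e → e. Define

A₁(p) = p −∗ e,

A₂(p) = ⊤ −∗ ((p −∗ g) → h),

B = (⊤ −∗ (e → q)) → ((q −∗ g) −∗ h).

List the pairs of tags as Z₁, …, Z₁₅, and take a variable pᵢ for each. Put Hᵢ = A₁(pᵢ) → A₂(pᵢ) → r, and

α = H₁ → ⋯ → H₁₅ → r,  β = (B → r) → r.

**Lemma 3.2.** The sequent α ⊢ β is provable.

*Proof.* We first show A₁(p) ∧ A₂(p) ≤ B. Put

z = A₁(p) ∧ A₂(p) ∧ (⊤ −∗ (e → q)),  y = q −∗ g.

We have z ∗ p ≤ e and z ∗ p ≤ e → q, so z ∗ p ≤ q. This is the step that spawns z ∗ p. It follows that z ∗ y ∗ p ≤ g, that is, z ∗ y ≤ p −∗ g. By A₂ we also have z ∗ y ≤ (p −∗ g) → h. Hence z ∗ y ≤ h, and the claim follows by residuation.

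Consequently B → r ≤ Hᵢ for every i. So α ∧ (B → r) ≤ r, which gives α ≤ β. ∎

**Lemma 3.3.** In both readings, the private variables can be interpreted so that v₁(α) = ⊤ and v₂(β) ≠ ⊤.

*Proof.* Consider v₁. Let t and t′ be the two tags that complete Zᵢ to an edge of E₁. Let pᵢ denote the sets containing t or t′. Then Zᵢ satisfies A₁(pᵢ).

For A₂(pᵢ), take X ⊇ Zᵢ with X ∉ h. Then |X| ≤ 3, so X omits t or t′, say t. Now {t} ∈ pᵢ and X ⊔ {t} ∉ g, so X ∉ pᵢ −∗ g. Thus Zᵢ satisfies A₂(pᵢ).

Since Zᵢ ∉ r, the formula Hᵢ fails at Zᵢ. In the affine reading it also fails at every subset of Zᵢ. So in both readings, every set outside r falsifies some Hᵢ. This means ⋀ᵢ Hᵢ ≤ r, that is, v₁(α) = ⊤.

Now consider v₂, and put Z = {0,1}. Let q denote {X ∈ e : Z ⊆ X}, which is an upset. Then Z satisfies ⊤ −∗ (e → q).

A member of q that omits the tag 2 has at least four elements, because {0,1,2} is the only edge containing Z. Hence {2} ∈ q −∗ g. But Z ⊔ {2} ∉ h, so Z ∉ B.

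Every proper superset of Z lies in r. Therefore Z satisfies B → r in both readings. As Z ∉ r, we get Z ∉ β. ∎

In affine BI we have ⊤ −∗ U = U, so A₁(p) ∧ A₂(p) ⊢ B is the sequent (1). At {0,1}, its antecedent holds under v₁ for the appropriate pᵢ, and its succedent fails under v₂. By Lemma 2.6, (1) has no interpolant in affine BI.

### 3.2 Wand and Disjunction

Write ¬A for A −∗ f, and put

⟨C₁, …, Cₙ⟩ = (C₁ −∗ ⋯ −∗ Cₙ −∗ f) −∗ f.

This formula is equivalent to ¬¬(C₁ ∗ ⋯ ∗ Cₙ). In every BI-algebra, ¬¬ is monotone, x ≤ ¬¬x, and ¬¬x ∗ y ≤ ¬¬(x ∗ y). Define

J(p) = ((p −∗ e) ∨ (p −∗ s)) −∗ j,

C(p) = ⟨p, p, p −∗ s, p −∗ s, p −∗ e, J(p)⟩,

K = s −∗ (q₁ ∨ q₂),

D = K −∗ K −∗ ¬¬(⟨e, q₁, K, j⟩ ∨ ⟨q₂, q₂, j⟩).

Take a variable p_Z for each 4-set Z ⊆ T, and put

γ = h −∗ ⋁_Z C(p_Z),  δ = h −∗ D.

**Lemma 3.4.** The sequent γ ⊢ δ is provable.

*Proof.* It suffices to show C(p) ≤ D. Put w = p ∗ (p −∗ s) ∗ K, so that w ≤ q₁ ∨ q₂. We spawn w, use one copy for a case distinction, and keep the other. Algebraically, w = (w ∧ q₁) ∨ (w ∧ q₂), and so

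w ∗ w ≤ (q₁ ∗ w) ∨ (q₂ ∗ q₂).

We have p ∗ (p −∗ e) ≤ e. Also, the product of J(p) with either p −∗ s or p −∗ e is below j. Hence

q₁ ∗ w ∗ (p −∗ e) ∗ J(p) ≤ e ∗ q₁ ∗ K ∗ j,

q₂ ∗ q₂ ∗ (p −∗ e) ∗ J(p) ≤ q₂ ∗ q₂ ∗ j.

Let P be the product of the six entries of C(p). Then

P ∗ K ∗ K = w ∗ w ∗ (p −∗ e) ∗ J(p) ≤ ⟨e, q₁, K, j⟩ ∨ ⟨q₂, q₂, j⟩.

Since C(p) ∗ K ∗ K ≤ ¬¬(P ∗ K ∗ K), we obtain C(p) ≤ D. ∎

**Lemma 3.5.** In both readings, the private variables can be interpreted so that v₁(γ) = ⊤ and v₂(δ) ≠ ⊤.

*Proof.* All values will be upsets, on which the two readings of ∨ and −∗ agree. For an upset U we have ¬U = {X : T∖X ∉ U}, so ¬¬U = U. Angle brackets therefore denote products.

Consider v₁. The two edges inside a 4-set Z have the form Y ⊔ {t} and Y ⊔ {t′}, where Z = Y ⊔ {t} ⊔ {t′}. Let p_Z denote the sets containing t or t′. Then {t} and {t′} satisfy p_Z, and Y satisfies p_Z −∗ e. The empty set satisfies p_Z −∗ s and J(p_Z). Hence Z ∈ C(p_Z).

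So every set of size at least four lies in ⋁_Z C(p_Z), and v₁(γ) = ⊤.

Now consider v₂. Let q₂ denote the sets containing 3, and q₁ the sets containing a tag other than 3. Then K = ⊤ and q₂ ∗ q₂ = ⊥, so D denotes e ∗ q₁.

The only proper subset of {0,1,2,3} in e is {0,1,2}, and the remainder {3} is not in q₁. So {0,1,2,3} lies in h but not in D. Hence ∅ ∉ δ. ∎

### 3.3 Proof of the Theorem and Consequences

*Proof (of Theorem 3.1).* The sequents are provable by Lemmas 3.2 and 3.4. Suppose 𝒦 contains a reading of a tagged monoid M over six tags. Pull v₁ and v₂ back to M along π. They remain matched on the shared variables, and by Lemmas 2.3 and 3.3 we still have v₁(α) = ⊤ and v₂(β) ≠ ⊤.

If I were a deductive interpolant, then v₁(I) = ⊤. Lemma 2.6 would give v₂(I) = ⊤, and hence v₂(β) = ⊤, a contradiction. The same argument, with Lemma 3.5, applies to γ ⊢ δ. ∎

In terms of πBI with atomic types, there is a process that provides β using α. However, there is no type I over the shared atoms such that one process provides I using α and another provides β using I.

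**Corollary 3.6.** No variety of BI-algebras that admits six tags has the amalgamation property.

*Proof.* Let 𝐀 be the reading of M used above. Apply Lemma 2.6 to formulas I → I′. It shows that v₁(I) ↦ v₂(I) is a well-defined isomorphism between the subalgebras generated by the shared variables. This gives two embeddings of one algebra into 𝐀.

In an amalgam of these embeddings, v₁ and v₂ agree on the shared variables. They would combine into one valuation with α = ⊤ and β ≠ ⊤, contradicting Lemma 3.2. ∎

**Corollary 3.7.** No algorithm decides, given a provable sequent of BI, whether it has an interpolant.

*Proof.* Let N be the monoid of finite subsets of ℕ under union. Galatos, Jipsen, Knudstorp and Ramanayake [9] compute, from a finite set W of Wang tiles, a formula φ_W not containing 1 with two properties. If W does not tile ℕ², then ⊤ ⊢ φ_W is provable. If it does, then φ_W is refuted in 𝒫(N). Whether W tiles ℕ² is undecidable.

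Give φ_W fresh variables, and consider the provable sequent α ⊢ β ∨ φ_W. If W does not tile, ⊤ is an interpolant.

If W tiles, let φ_W fail at n ∈ N. Work in 𝒫(℘(T) × N), and pull the valuations back along the two projections. By Lemma 2.3, β ∨ φ_W fails at ({0,1}, n). The proof of Theorem 3.1 then shows that there is no interpolant. ∎

## 4 The Fragments That Interpolate

A *fragment* is a set F ⊆ {∧, ∨, →, ∗, −∗}. An F-formula uses only variables, constants and connectives from F.

**Theorem 4.1 (Dichotomy).** For a fragment F, the following are equivalent.

(a) Every provable sequent between F-formulas has an interpolant.

(b) Every such sequent has an interpolant that is an (F ∪ {∧, ∗})-formula.

(c) Either −∗ ∉ F, or F contains neither → nor ∨.

For fragments containing both conjunctions, (b) is the Craig interpolation property of the fragment itself.

Two maximal fragments satisfy (c). The first is {∧, ∗, −∗}, where BI coincides with linear logic. The second is {∧, ∨, →, ∗}. Without the wand, backward proof search never composes resources from the two sides multiplicatively, and this makes Maehara's method work. Appendix A proves the following two lemmas.

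**Lemma 4.2.** Every provable sequent between {∧, ∗, −∗}-formulas has an interpolant in that fragment.

**Lemma 4.3.** Every provable sequent without −∗ has an interpolant without −∗. The interpolant contains ∨ or → only if that connective occurs in the sequent.

*Proof (of Theorem 4.1).* Clearly (b) implies (a), and Theorem 3.1 shows that (a) implies (c). Assume (c). If −∗ ∉ F, Lemma 4.3 gives (b). Otherwise F ∪ {∧, ∗} = {∧, ∗, −∗}, and Lemma 4.2 gives (b). ∎

## 5 Definability and Additional Connectives

### 5.1 Beth Definability

Let Σ be a finite set of inequalities between formulas, whose variables are divided into *parameters* and *unknowns*.

- Σ defines the unknowns *implicitly* in 𝒦 if, in every algebra of 𝒦, each choice of parameters has at most one solution.
- Σ defines them *explicitly* if for each unknown there is a formula over the parameters that equals it in every solution in 𝒦.

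The *Beth property* says that the first condition implies the second. Allowing several unknowns does not change the property, since they can be eliminated one at a time.

**Theorem 5.1.** No logic that admits ten tags has the Beth property.

We need a balanced family that determines every tag. Appendix B constructs one.

**Lemma 5.2.** There is a balanced family E on ten tags that is preserved by no permutation of the tags except the identity.

*Proof (of Theorem 5.1).* Take E and T from Lemma 5.2. The parameters are e and s, and there is an unknown xₜ for each t ∈ T. Write x_X for the ∗-product of the xₜ with t ∈ X, and sⁿ for the n-fold ∗-power of s. Let Σ consist of the following, for all t ∈ T:

1. s = ⋁ᵤ xᵤ;
2. xₜ ∗ xₜ ≤ ⊥ and xₜ ∗ s ≤ xₜ;
3. e ∗ e ≤ ⊥, and x_X ≤ e for all X ∈ E;
4. xₜ ∧ (x_{T∖{t}} −∗ ⊥) ≤ s²;
5. xₜ ∧ sⁿ⁺¹ ≤ xₜ ∗ sⁿ for 1 ≤ n ≤ 9.

*The definition is implicit.* Let (xₜ) and (yₜ) be solutions with the same parameters in any BI-algebra. Put m(t,u) = xₜ ∧ yᵤ. By item 1, xₜ = ⋁ᵤ m(t,u).

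For a map σ : T → T, let P_σ be the ∗-product of all m(t, σt). We claim that P_σ = ⊥ unless σ is the identity. If σ is not injective, this follows from item 2. If σ is a permutation other than the identity, some edge X has σX ∉ E. Then σ(T∖X) ∈ E by (B1), so

P_σ ≤ x_X ∗ y_{σ(T∖X)} ≤ e ∗ e ≤ ⊥.

For u ≠ t, the element m(t,u) ∗ x_{T∖{t}} is the join of the P_σ with σt = u, so it is ⊥. By item 4, m(t,u) ≤ s². Hence xₜ ≤ yₜ ∨ s².

Suppose xₜ ≤ yₜ ∨ sⁿ⁺¹, where 1 ≤ n ≤ 9. Items 5 and 2 give

xₜ ≤ yₜ ∨ (xₜ ∗ sⁿ) ≤ yₜ ∨ (yₜ ∗ sⁿ) ∨ sⁿ⁺² ≤ yₜ ∨ sⁿ⁺².

By induction, xₜ ≤ yₜ ∨ s¹¹. Items 1 and 2 give s¹¹ = ⊥, since any list of eleven tags repeats one. So xₜ ≤ yₜ, and xₜ = yₜ by symmetry.

*The definition is not explicit.* In ℘(T), put e = E ∪ [≥6] and s = [≥1], and let xₜ consist of the sets containing t. Then sⁿ = [≥n], and x_X consists of the supersets of X.

Items 1, 2 and 5 are immediate, and item 3 follows from (B1). For item 4, note that x_{T∖{t}} −∗ ⊥ consists of the sets containing a tag other than t.

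By Lemma 2.3, this solution pulls back to both readings of every tagged monoid over T. There xₜ distinguishes provenance {t} from provenance {u} for u ≠ t. By Lemma 2.6 with E′ = E, no formula over e and s does. ∎

### 5.2 No Finite Repair

One might hope to recover interpolation by adding a few connectives. Call a connective *first-order* if its truth clause is a first-order formula with one free variable, over the graph of composition, the unit, and unary predicates for its arguments. The connectives of BI are first-order in both readings. So are Boolean negation, septraction and overlapping conjunction.

**Theorem 5.3.** Extend either reading by finitely many first-order connectives. Then some BI-provable sequent has no interpolant in the extended language, even if validity is required only in finite cancellative partial commutative monoids.

*Proof.* Substituting a formula with one free variable for a unary predicate requires only a permutation of variables. So there is an n such that every formula of the extended language translates into first-order logic with n variables. This observation goes back to Gabbay [8]. Put m = 2n.

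*The sequent.* Let i, j range over {0, …, m}, and u, v over {0, …, m−1}. The shared variables are a, a′, c, c′, d, e. Define

Rⱼ = (pⱼ −∗ e) ∧ ⋀_{i≠j} (pᵢ −∗ d),

L = ⋀ᵢ (c ∗ (a ∧ pᵢ)),  L′ = ⋀ⱼ (c′ ∗ (a′ ∧ Rⱼ)),

K = a −∗ ⋁ᵤ qᵤ,  K′ = a′ −∗ ⋁ᵤ q′ᵤ,

G = ⋁_{u≠v} ((qᵤ ∗ q′ᵥ) ∧ (e ∗ ⊤)) ∨ ⋁ᵤ ((qᵤ ∗ q′ᵤ) ∧ (d ∗ ⊤)).

The sequent is L ∗ L′ ⊢ K −∗ K′ −∗ (c ∗ c′ ∗ G).

*Provability.* We have (a ∧ pᵢ) ∗ K ≤ ⋁ᵤ ((pᵢ ∗ ⊤) ∧ qᵤ), and similarly on the primed side. By distributivity,

L ∗ K ≤ ⋁_κ ⋀ᵢ (c ∗ ((pᵢ ∗ ⊤) ∧ q_{κ(i)})),

L′ ∗ K′ ≤ ⋁_λ ⋀ⱼ (c′ ∗ ((Rⱼ ∗ ⊤) ∧ q′_{λ(j)})),

where κ and λ range over the maps {0, …, m} → {0, …, m−1}.

Fix κ and λ. If κ(i) ≠ λ(i) for some i, multiply the i-th conjuncts of the two sides and use pᵢ ∗ Rᵢ ≤ e. Otherwise κ = λ, so κ(i) = λ(j) for some i ≠ j. Then multiply those conjuncts and use pᵢ ∗ Rⱼ ≤ d. In both cases the product is below c ∗ c′ ∗ G.

*The models.* Let Oₖ have a unit 0, an element ω, and elements ℓᵢ, rᵢ for 0 ≤ i < k. Its only nontrivial products are ℓᵢrᵢ = rᵢℓᵢ = ω. The monoid Mₖ = Oₖ × Oₖ is finite and cancellative. With indices below k, interpret

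a = ↑{(ℓᵢ,0)}ᵢ,  a′ = ↑{(0,ℓᵢ)}ᵢ,  c = ↑{(rᵢ,0)}ᵢ,  c′ = ↑{(0,rᵢ)}ᵢ,

e = ↑{(ℓᵢ,ℓᵢ)}ᵢ,  d = ↑{(ℓᵢ,ℓⱼ) : i ≠ j}.

In Mₘ₊₁, put pᵢ = ↑{(ℓᵢ,0)}. Then (0,ℓⱼ) ∈ Rⱼ. So (ω,0) ∈ L and (0,ω) ∈ L′, and the antecedent holds at (ω,ω).

In Mₘ, put qᵤ = ↑{(ℓᵤ,0)} and q′ᵤ = ↑{(0,ℓᵤ)}. Then K and K′ hold at the unit. If (ω,ω) were in c ∗ c′ ∗ G, some (ℓᵤ,ℓᵥ) would lie in the upset G. But (ℓᵤ,ℓᵥ) satisfies a product of a q-variable and a q′-variable only for the indices u, v. It satisfies e only if u = v, and d only if u ≠ v. So it is not in G, and the succedent fails at (ω,ω).

*Indistinguishability.* If Duplicator wins the n-pebble game on two pointed structures, they satisfy the same n-variable formulas [16, Chapter 11]. Consider Mₘ and Mₘ₊₁ with the shared predicates, pointed at (ω,ω).

Each element mentions at most two indices. Atomic formulas depend only on the forms of the elements and on equalities between their indices. Duplicator maintains a bijection between the indices mentioned by the pebbled elements. When a pebble is lifted, at most 2n−2 indices remain in use, so the bijection can always be extended.

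Hence no formula of the extended language over the shared variables holds at (ω,ω) in Mₘ₊₁ and fails at (ω,ω) in Mₘ. An interpolant would have to do so. ∎

## 6 Related Work

**Spawn and provenance.** The account of contraction as duplication with common provenance, and the use of tags to track it, come from Frumin et al. [7]. They use provenance to explain the difference between ∗ and ∧, and do not consider interpolation. Sets and heaps under disjoint union are older models of BI [13, 21], and the definition of the affine reading inside the Boolean one follows [13].

**Interpolation in substructural logics.** Lemma 4.2 reduces to known interpolation results for contraction-free logics [20, 22, 10], and Lemma 4.3 adapts Maehara's method. Brotherston and Goré [3] prove interpolation for a family of display calculi that does not include BI. They identify contraction as the main difficulty.

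**Negative results for neighbouring logics.** The closest earlier results are Urquhart's. He refuted interpolation and Beth definability for many relevant logics, and amalgamation for many varieties of distributive lattice-ordered monoids [24, 25]. Related failures are known for associative arrow logics [17] and for semilinear residuated lattices [11].

In view of these results, a negative answer for Boolean BI, or for amalgamation of arbitrary BI-algebras, is not by itself surprising. However, those arguments work with disjunction, and Urquhart's geometric models are not affine. Theorem 3.1 needs only the two implications, and applies to affine and heap models. That distributivity has consequences involving only disjunction and linear implication was observed by Kanovich, Kuznetsov and Scedrov [15].

**Finite model theory.** Two general ideas in Section 5 are borrowed. Using rigid structures with undefinable elements to separate implicit from explicit definability is familiar from [12, 5]. Refuting amalgamation or interpolation by the pigeonhole principle is familiar from cylindric algebras and finite-variable logics [4, 2]. The work here lies in carrying out these arguments inside BI, which has no equality and does not assume that composition is deterministic.

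**Interpolation in verification.** Albarghouthi et al. [1] compute spatial interpolants for separation logic assertions along program paths. Our results do not conflict with theirs. We treat propositional variables that denote arbitrary heap predicates, and our language has no points-to atoms.

## 7 Concluding Remarks and Future Perspectives

We have shown that BI lacks interpolation and Beth definability, and that interpolation fails exactly when the wand is combined with implication or disjunction. In each counterexample, a proof uses the common provenance of two copies of a resource in a way that no shared formula records.

Two questions remain open. First, Theorems 5.1 and 5.3 use disjunction, and we do not know whether they hold for the implicational fragment. Second, Corollary 3.7 relies on the undecidability of BI, so it does not settle whether the existence of interpolants is decidable for affine BI.

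## References

1. A. Albarghouthi, J. Berdine, B. Cook, Z. Kincaid. Spatial interpolants. ESOP 2015.
2. H. Andréka, I. Németi, J. van Benthem. Modal languages and bounded fragments of predicate logic. *J. Philos. Logic* 27, 1998.
3. J. Brotherston, R. Goré. Craig interpolation in displayable logics. TABLEAUX 2011.
4. S. D. Comer. Classes without the amalgamation property. *Pacific J. Math.* 28, 1969.
5. A. Dawar, L. Hella, Ph. G. Kolaitis. Implicit definability and infinitary logic in finite model theory. ICALP 1995.
6. D. Frumin. Semantic cut elimination for the logic of bunched implications, formalized in Coq. CPP 2022.
7. D. Frumin, E. D'Osualdo, B. van den Heuvel, J. A. Pérez. A bunch of sessions: a propositions-as-sessions interpretation of bunched implications in channel-based concurrency. OOPSLA 2022.
8. D. M. Gabbay. Expressive functional completeness in tense logic. In *Aspects of Philosophical Logic*, 1981.
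9. N. Galatos, P. Jipsen, S. B. Knudstorp, R. Ramanayake. The logic of bunched implications is undecidable. LICS 2026. arXiv:2603.01595.
10. N. Galatos, P. Jipsen, T. Kowalski, H. Ono. *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*. Elsevier, 2007.
11. J. Gil-Férez, A. Ledda, C. Tsinakis. The failure of the amalgamation property for semilinear varieties of residuated lattices. *Math. Slovaca* 65, 2015.
12. Y. Gurevich, S. Shelah. On finite rigid structures. *J. Symbolic Logic* 61, 1996.
13. S. Ishtiaq, P. W. O'Hearn. BI as an assertion language for mutable data structures. POPL 2001.
14. P. Jipsen, T. Litak. An algebraic glimpse at bunched implications and separation logic. arXiv:1709.07063.
15. M. Kanovich, S. Kuznetsov, A. Scedrov. Language models for some extensions of the Lambek calculus. *Inform. and Comput.* 287, 2022.
16. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.
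17. M. Marx. *Algebraic Relativization and Arrow Logic*. PhD thesis, University of Amsterdam, 1995.
18. P. W. O'Hearn. On bunched typing. *J. Funct. Programming* 13, 2003.
19. P. W. O'Hearn, D. J. Pym. The logic of bunched implications. *Bull. Symbolic Logic* 5, 1999.
20. H. Ono, Y. Komori. Logics without the contraction rule. *J. Symbolic Logic* 50, 1985.
21. D. J. Pym, P. W. O'Hearn, H. Yang. Possible worlds and resources: the semantics of BI. *Theoret. Comput. Sci.* 315, 2004.
22. D. Roorda. Interpolation in fragments of classical linear logic. *J. Symbolic Logic* 59, 1994.
23. K. Schütte. Der Interpolationssatz der intuitionistischen Prädikatenlogik. *Math. Ann.* 148, 1962.
24. A. Urquhart. Failure of interpolation in relevant logics. *J. Philos. Logic* 22, 1993.
25. A. Urquhart. Beth's definability theorem in relevant logics. In *Logic at Work*, 1999.

## A Interpolation for the Two Maximal Fragments

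### A.1 Proof of Lemma 4.2

Let 𝐋 be a bounded commutative residuated lattice. Its nonempty downsets form a BI-algebra, in which U ∗ V is the downset generated by the products of members. The map a ↦ ↓a is an order embedding that preserves ∧, ∗, −∗ and the three constants.

So a BI-provable sequent of this fragment holds in every such 𝐋. It therefore has a cut-free derivation in intuitionistic multiplicative-additive linear logic [10], and that derivation stays in the fragment.

We recall Maehara's induction, to check which connectives it introduces. For a derivation of Δ, Θ ⊢ C, with Δ and Θ multisets, it produces I such that Δ ⊢ I and I, Θ ⊢ C, with var(I) ⊆ var(Δ) ∩ var(Θ, C).

- An identity axiom gives C if its hypothesis is in Δ, and 1 otherwise.
- The right rules for 1 and ⊤ give 1 and ⊤.
- The left rule for ⊥ gives ⊥ if its principal formula is in Δ, and ⊤ otherwise.
- One-premise rules keep the interpolant.
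- The right rules for ∧ and ∗ give I₁ ∧ I₂ and I₁ ∗ I₂.
- The left rule for −∗ gives I₁ ∗ I₂ if its principal formula is in Θ. Otherwise it gives I₁ −∗ I₂, where I₁ comes from the minor premise with the two sides exchanged.

All these interpolants lie in the fragment. ∎

### A.2 Proof of Lemma 4.3

**The calculus.** Bunches are built from formulas and the multiplicative unit ε using "," and ";". Let ≈ be the congruence generated by associativity and commutativity of both operations, together with (Γ, ε) ≈ Γ and (ε; ε) ≈ ε. In inequalities we identify a bunch with the formula obtained by reading these symbols as 1, ∗ and ∧.

The calculus 𝐆 works modulo ≈. Its axioms are C ⊢ C, Γ ⊢ ⊤, ε ⊢ 1 and Γ(⊥) ⊢ C. Its rules are:

| Rule | Premises | Conclusion |
|---|---|---|
| W | Γ(X) ⊢ C | Γ(X; Y) ⊢ C |
| Ctr | Γ(X; X) ⊢ C | Γ(X) ⊢ C |
| 1L | Γ(ε) ⊢ C | Γ(1) ⊢ C |
| ∗L | Γ(A, B) ⊢ C | Γ(A ∗ B) ⊢ C |
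| ∧L | Γ(A; B) ⊢ C | Γ(A ∧ B) ⊢ C |
| ∨L | Γ(A) ⊢ C and Γ(B) ⊢ C | Γ(A ∨ B) ⊢ C |
| →L | X ⊢ A and Γ(B) ⊢ C | Γ(X; A → B) ⊢ C |
| ∗R | X ⊢ A and Y ⊢ B | X, Y ⊢ A ∗ B |
| ∧R | X ⊢ A and Y ⊢ B | X; Y ⊢ A ∧ B |
| ∨R | X ⊢ Aᵢ | X ⊢ A₁ ∨ A₂ |
| →R | X; A ⊢ B | X ⊢ A → B |

The standard sequent calculus of BI, displayed in [9], admits cut elimination [6]. Its cut-free, wand-free part has these rules, together with a unit ∅₊ for ";", the axiom ∅₊ ⊢ ⊤, and a left rule replacing ∅₊ by ⊤.

To translate such a derivation into 𝐆, replace ∅₊ by the formula ⊤. Only the unit law needs attention. Passing from Γ(X) ⊢ C to Γ(X; ⊤) ⊢ C is rule W.

For the converse, note that a leaf ⊤ in an antecedent can be replaced by any bunch throughout a 𝐆-derivation. Indeed, ⊤ is never principal in a left rule, and an axiom ⊤ ⊢ ⊤ becomes an axiom X ⊢ ⊤. So from Γ(X; ⊤) ⊢ C we obtain Γ(X; X) ⊢ C, and then apply Ctr. Thus every provable wand-free sequent is derivable in 𝐆.

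**Components.** A bunch containing no formula is ≈ ε. Every bunch is equivalent to a ";"-combination of *components*. Each component is a formula, or ε, or a ","-combination of at least two bunches that each contain a formula. The multiset of components is unique up to ≈ and repetition of ε.

Consequently, any two ";"-splittings of a bunch have a common refinement. We allow a part of a splitting to be absent, and read an absent part as ⊤.

Call a context Γ(·) *shallow* if, at every comma on the path to its hole, the other argument contains no formula. Then Γ(X) ≈ X; Γ₀ for a fixed Γ₀ and all X. Otherwise the context is *deep*. Taking the outermost comma whose other argument Γ₂ contains a formula, we get Γ(X) ≈ (Γ₁(X), Γ₂); Γ₀ for all X.

**The induction.** We prove the following claim by induction on derivations.

> If Γ ⊢ C is derivable in 𝐆 and Γ ≈ Δ; Θ, then there is a wand-free I with Δ ≤ I, I ∧ Θ ≤ C, and var(I) ⊆ var(Δ) ∩ var(Θ, C).

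If Δ is absent, take I = ⊤. So assume that Δ is present.

*Axioms.* For C ⊢ C, Γ ⊢ ⊤ and ε ⊢ 1, take C, ⊤ and 1 respectively. We treat Γ(⊥) ⊢ C as a left rule with no premises.

*Left or structural rules acting within one side.* Suppose the rule acts within Δ. Apart from the minor premise of →L, its premises are Δᵢ; Θ ⊢ C. Soundness gives Δ ≤ ⋁ᵢ Δᵢ, and var(Δᵢ) ⊆ var(Δ). Take I = ⋁ᵢ Iᵢ, where Iᵢ comes from the induction hypothesis. If the rule acts within Θ, then Θ ≤ ⋁ᵢ Θᵢ, and we take I = ⋀ᵢ Iᵢ.

This covers the shallow instances of the left rules for ⊥, 1, ∗, ∧ and ∨. It also covers every deep instance in which Γ₁, filled as in the conclusion, contains a formula. In that case (Γ₁(·), Γ₂) is a single component, so it lies in Δ or in Θ.

In any other deep instance, the rule is W or Ctr and acts on a part containing no formula. Its premise is then equivalent to its conclusion, and the induction hypothesis applies directly.

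*Shallow W and Ctr.* Delete or duplicate each affected component on its own side, and keep the interpolant of the premise.

*Shallow →L.* The conclusion is X; A → B; Γ₀ ⊢ C. Split X into X_Δ; X_Θ and Γ₀ into Γ_Δ; Γ_Θ, according to the two sides.

- Suppose A → B lies in Θ. Obtain I₁ from X ⊢ A with sides X_Δ and X_Θ. Obtain I₂ from the other premise with sides Γ_Δ and B; Γ_Θ. Take I = I₁ ∧ I₂.
- Suppose A → B lies in Δ. Exchanging the sides in X ⊢ A gives I₁ with X_Θ ≤ I₁ and I₁ ∧ X_Δ ≤ A. The other premise gives I₂ with B ∧ Γ_Δ ≤ I₂ and I₂ ∧ Γ_Θ ≤ C. Then Δ ∧ I₁ ≤ I₂ and (I₁ → I₂) ∧ Θ ≤ C. Take I = I₁ → I₂.

*∧R, ∨R and →R.* For ∧R, take I₁ ∧ I₂ for the induced splittings of the premises. For ∨R and →R, keep the interpolant, placing the new hypothesis of →R in Θ.

*∗R.* The conclusion is X, Y ⊢ A ∗ B. If X contains no formula, then 1 ≤ A and Γ ≈ Y. So B ≤ A ∗ B, and the interpolant for Y ⊢ B works. The case where Y contains no formula is symmetric.

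Otherwise Γ is a single component, so Δ ≈ Γ and Θ is absent. The induction hypothesis gives X ≤ I₁ ≤ A and Y ≤ I₂ ≤ B. Take I = I₁ ∗ I₂.

In every case the variable condition is inherited from the premises. This proves the claim.

The lemma is the case where Δ is a formula and Θ is absent. The construction introduces ∨ only at ∨L, and → only at →L. By the subformula property, these rules occur only if the corresponding connective occurs in the sequent. ∎

## B A Rigid Balanced Family

We prove Lemma 5.2. Let T = {a₀, …, a₄, b₀, …, b₄} and S = {a₀, …, a₄}. Let E₀ consist of the 5-sets that meet S in an odd number of tags. It satisfies (B1) and contains

X₁ = {a₂, a₃, a₄, b₂, b₄},  X₂ = {a₂, a₃, a₄, b₃, b₄},

X₃ = {a₁, a₃, a₄, b₃, b₄},  X₄ = {a₄, b₁, b₂, b₃, b₄}.

Each of aᵢ and bᵢ lies in exactly i of these four sets. Obtain E from E₀ by replacing the four sets with their complements. This preserves (B1). Call the eight sets involved *changed*.

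**Condition (B2).** The extensions of a 4-set to a 5-set form two nonempty groups, according to whether the added tag is in S. One group consists of edges of E₀ and the other of non-edges. So it suffices to show that every group has an unchanged member.

All members of a group contain the same number c of tags from S. The group has 6−c members if the added tag is in S, and 1+c members otherwise.

- If c is 0 or 5, no changed set has that value of c.
- If c is 1 or 4, the group has at least two members, and only one changed set has that value.
- If c is 2 or 3, the group has at least three members, and they share four tags. The changed sets with c = 3 are X₁, X₂, X₃, which share only {a₃, a₄, b₄}. Those with c = 2 are their complements, which share only {a₀, b₀, b₁}.

In each case the group has an unchanged member.

**Rigidity.** Let σ be a permutation preserving E. Both E₀ and σE₀ differ from E in eight sets, so they differ from each other in at most sixteen. They differ exactly on the 5-sets that meet the symmetric difference D = S △ σS in an odd number of tags.

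If D = T, all 252 five-element sets do so. If D is neither empty nor T, choose t ∈ D and u ∉ D. For each of the 70 four-element sets Y avoiding t and u, exactly one of Y ∪ {t} and Y ∪ {u} meets D in an odd number of tags. Both cases exceed sixteen, so D is empty.

Hence σS = S and σE₀ = E₀. It follows that σ permutes E₀∖E = {X₁, …, X₄}. So σ preserves both membership in S and the number of these four sets that contain a tag. These two data determine the tag, and therefore σ is the identity. ∎
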